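\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\bo}{\mathbf o}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The threshold for stacked triangulations: a short proof]{A short proof of the threshold\\ for stacked triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky and Peled proved that, for $d\ge2$, the sharp threshold for every $d$-simplex to have a stacked contraction in the Linial--Meshulam complex $\cY_d(n,p)$ is $(\alpha_dn)^{-1/d}$, where $\alpha_d=(d+1)^{d+1}/d^d$. They used algebraic shifting below the threshold, and a separate study of partial triangulations above it.

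We derive both sides from one elementary count, based on the rank of the boundary operator over $\F_2$. The only outside tool is Janson's inequality. The proof also carries the subcritical estimate to within a factor $1-n^{-\delta}$ of the threshold, in place of $1-1/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question of Lubetzky and Peled~\cite{LP}, which is easiest to picture in dimension two.

\begin{question}
Infect each triangle in $\binom{[n]}3$ independently with probability $p$. Whenever three triangles of a tetrahedron are infected, the fourth becomes infected too. For which $p$ does the infection reach $\{1,2,3\}$? For which $p$ does it reach every triangle?
\end{question}

In a fixed dimension $d\geq2$, let $Y\sim\cY_d(n,p)$ be the Linial--Meshulam complex. We identify it with its set of $d$-faces, which contains each member of $\binom{[n]}{d+1}$ independently with probability $p$. Start with $Y$ infected, and repeatedly infect a face that is the only uninfected face in some $(d+2)$-set. This is $K_{d+2}^{d+1}$-bootstrap percolation, and we write $Y_\infty$ for its final state.

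Read backwards, an infection step replaces a simplex by the $d+1$ simplices that join its boundary to an interior vertex. Iterating this subdivision gives a \emph{stacked triangulation}. A \emph{stacked contraction} of $f$ in $Y$ is a stacked triangulation with vertices labeled in $[n]$, possibly with repetitions, so that the outer vertices carry the labels of $f$ and each $d$-simplex carries those of a face of $Y$. By induction, $f$ has a stacked contraction in $Y$ exactly when $f\in Y_\infty$. Put
\[
\bo=\{1,\ldots,d+1\}\qquad\text{and}\qquad \alpha_d=(d+1)^{d+1}/d^d\,.
\]
We give a short proof of the main theorem of~\cite{LP}, in a somewhat stronger form.

\begin{maintheorem}\label{thm:main}
For every $d\geq2$ there is $\delta>0$ such that $Y\sim\cY_d(n,p)$ satisfies the following.
\begin{enumerate}[(i)]
\item{} [Subcritical] If $0<p\leq(1-n^{-\delta})(\alpha_dn)^{-1/d}$, then $\bo$ has a stacked contraction in $Y$ with probability $\Theta(p)$.
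\item{} [Supercritical] If $p\geq(1+n^{-\delta})(\alpha_dn)^{-1/d}$, then with probability $1-o(1)$ every $f\in\binom{[n]}{d+1}$ has a stacked contraction in $Y$, and even one with distinct labels.
\end{enumerate}
\end{maintheorem}

Part~(ii) is as in~\cite{LP}. Part~(i) contains the estimate $n^{-1/d+o(1)}$ proved there for $p=(1-\frac1{\log n})(\alpha_dn)^{-1/d}$. With a little more work we also recover the second theorem of that paper.

\begin{maintheorem}\label{thm:density}
Fix $d\geq2$ and $0<\gamma<\alpha_d^{-1/d}$, and let $Y\sim\cY_d(n,\gamma n^{-1/d})$. Then $n^{1/d}|Y_\infty|/\binom n{d+1}$ converges in probability to the least positive solution $\hat\gamma$ of $x=\gamma+x^{d+1}$.
\end{maintheorem}

The location of the threshold is suggested by a first moment. A contraction with $s$ interior vertices and distinct labels has $ds+1$ faces, and for $1\le s\ll\sqrt n$ the expected number of these is of order $ps^{-3/2}(\alpha_dnp^d)^s$. The difficulties are repeated labels in part~(i) and overlapping pairs of triangulations in part~(ii).

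In~\cite{LP} the two are treated by different methods. For the first, one counts directed acyclic graphs recording the infection, and bounds their tree excess using exterior algebraic shifting, theorems of Bj\"orner--Kalai~\cite{BK} and Nevo~\cite{Nevo}, and the Kruskal--Katona theorem. For the second, one enumerates subsets of a triangulation, using a surgery on trees and the topology of vertex links.

We count only the set of faces required to lie in $Y$, which we call a \emph{witness}. A witness with $s$ labels outside $\bo$ and $ds+1+a$ faces turns out to differ in $O(a)$ faces from a union of $1+O(a)$ stacked triangulations. Hence there are at most $(\alpha_dn)^s(s+1)^{O(a)}$ such witnesses (Theorem~\ref{thm:count}), and part~(i) is a union bound. Our definition is chosen so that \emph{a union of two witnesses is a witness}. The same count therefore bounds the second moment in part~(ii), and no further enumeration is needed.

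\subsection{Related works}

\subsubsection{Random simplicial complexes}
The model $\cY_2(n,p)$ is due to Linial and Meshulam~\cite{LM}. Contractions that need not be stacked were studied in~\cite{BHK,LuP}. Several ingredients of our proof come from~\cite{LP}: the excess $a$, the fact that infection preserves the span of the boundaries, and the use of Janson's inequality on balanced triangulations. The appendix of~\cite{LP} proves $a\geq0$ by showing that each new label adds $d$ to the rank of a rigidity matrix, and Lemma~\ref{lem:rank} begins in the same way with the boundary matrix. Lemma~\ref{lem:pairs}(2) plays the role of the equality case of \cite[Lemma~4.3]{LP}. No result of~\cite{LP} is assumed here.

\subsubsection{Bootstrap percolation}
The process originates in Bollob\'as's work on weak saturation~\cite{Bol}, where rank arguments are classical; see Kalai~\cite{Kalai}. Balogh, Bollob\'as and Morris~\cite{BBM} introduced witness sets for random graphs, together with a reduction to witnesses of intermediate size in the manner of Aizenman and Lebowitz~\cite{AL}. Observation~\ref{obs:AL} is their argument. The threshold exponent is now known, through a variational formula, for every template graph~\cite{KMNPPZ}.

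The work closest to ours in method is that of Bartha, Kolesnik, Kronenberg and Peled~\cite{BKKP}, who found the sharp threshold for $K_r$-percolation in graphs, $r\geq5$. The principle that a witness of excess $a$ is $O(a)$-close to a tree is theirs, as is the division into tree, costly and zero-cost steps that Lemma~\ref{lem:rank} parallels. They also anticipated that their strategy could give a combinatorial proof of the results of~\cite{LP}. To confine the zero-cost steps, they maintain a tree decomposition while components merge, and then analyze an auxiliary percolation process on the vertices. Their upper bound is a separate argument. In our setting, exploring from the root confines these steps in one paragraph.

\subsection{Open problems}
Theorem~\ref{thm:main} shows that the critical window, asked about in~\cite{LP}, has polynomially small relative width. We have not optimized the exponent.

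\begin{question}
What is the supremum of those $\delta$ for which Theorem~\ref{thm:main} holds?
\end{question}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sub} counts witnesses and proves Theorem~\ref{thm:main}(i), and Section~\ref{sec:super} proves Theorem~\ref{thm:main}(ii). Section~\ref{sec:density} is needed only for Theorem~\ref{thm:density}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Faces and boundaries}
Elements of $[n]$ are \emph{labels}. Sets of $d$, $d+1$ and $d+2$ labels are \emph{ridges}, \emph{faces} and \emph{cells}, respectively. The boundary $\partial f$ of a face is the formal sum of its ridges over $\F_2$. For a set $K$ of faces, $\rank K$ is the dimension of the span of $\{\partial f:f\in K\}$. Each ridge of a cell $\sigma$ lies in exactly two of its faces, so
\begin{equation}\label{eq:dd}
\sum_{f\subset\sigma}\partial f=0\,.
\end{equation}

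\subsection{Proper trees}
To \emph{split} a face $u$ by a label $z\notin u$ is to give it the $d+1$ children $u\setminus\{x\}\cup\{z\}$, $x\in u$, ordered by $x$. The cell of this split is $u\cup\{z\}$. A \emph{proper tree} of \emph{size} $s$ for a face $f$ is grown from the root $f$ by $s$ times splitting a leaf by a label not yet seen. Proper trees are the stacked triangulations of $f$ with distinct labels. Such a tree $T$ has a set $\Sigma(T)$ of $s$ cells and a set $L(T)$ of $ds+1$ leaves. If $L(T)\subseteq Y$ then $f\in Y_\infty$, and by~\eqref{eq:dd},
\begin{equation}\label{eq:fill}
\sum_{g\in L(T)}\partial g=\partial f\,.
\end{equation}
There are $\sC_d(s)(n-d-1)_s$ proper trees of size $s$ for $f$. Here $(\cdot)_s$ is the falling factorial, and the Fuss--Catalan number
\begin{equation}\label{eq:FC}
\sC_d(s)=\frac1{ds+1}\binom{(d+1)s}s=\Theta\big((s+1)^{-3/2}\alpha_d^s\big)
\end{equation}
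counts the ordered $(d+1)$-ary trees with $s$ internal nodes.

\subsection{Janson's inequality}
Let $(L_i)$ be a finite family of nonempty sets of faces. Put $\mu=\sum_ip^{|L_i|}$ and $\Delta=\sum p^{|L_i\cup L_j|}$, the latter sum being over ordered pairs $(i,j)$ with $L_i\cap L_j\neq\emptyset$, including $i=j$. Then, by~\cite[Theorem~2.14]{JLR},
\begin{equation}\label{eq:janson}
\P(\text{no $L_i$ is contained in $Y$})\leq\exp\big(-\mu^2/(2\Delta)\big)\,.
\end{equation}

\subsection{Parameters}
Throughout, $d\geq2$ is fixed, $n$ is large and $p=O(n^{-1/d})$. Set
\begin{gather*}
\kappa=2(d+2)^4\,,\qquad \delta=\frac1{12d\kappa}\,,\qquad m=\lceil n^{2\delta}\rceil\,,\qquad M=2(d+2)m\,,\\
\lambda=\alpha_dnp^d\,,\qquad q=4M^\kappa p\,.
\end{gather*}
Thus $n^{1/d}=\Theta(m^{6\kappa})$ and $q=O(m^{-5\kappa})$.

\section{The subcritical regime}\label{sec:sub}

Let $\cA_f$ be the event that $Y$ contains the leaves of a proper tree for $f$ of size less than $m$. We show that below the threshold all other ways of infecting a face are negligible.

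\begin{theorem}\label{thm:sub}
If $0<p\leq(1-n^{-\delta})(\alpha_dn)^{-1/d}$, then $\P(\{\bo\in Y_\infty\}\setminus\cA_\bo)=o(p)$.
\end{theorem}

This implies Theorem~\ref{thm:main}(i), since $\lambda\leq1$ and~\eqref{eq:FC} give
\begin{equation}\label{eq:w}
p\leq\P(\cA_\bo)\leq w:=\sum_{s<m}\sC_d(s)(n-d-1)_s\,p^{ds+1}=O(p)\,.
\end{equation}

\begin{definition}[witness]
Let $f$ be a face and $\Sigma$ a set of cells, and let $K$ consist of $f$ and all the faces of these cells. A set $W\subseteq K$ is a \emph{witness} for $f$, with cell set $\Sigma$, if the following hold.
\begin{enumerate}[(W1)]
\item The cells of $\Sigma$ can be listed so that each one contains $f$ or shares a face with an earlier one.
\item Every face other than $f$ that lies in exactly one cell of $\Sigma$ belongs to $W$.
\item $\rank W=\rank K$.
\end{enumerate}
By (W3), the sets $W$ and $K$ use the same labels. The \emph{size} $s$ of $W$ is the number of these labels outside $f$, and its \emph{excess} is $a=|W|-(ds+1)$.
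\end{definition}

For example, $\{f\}$ is the only witness for $f$ with $\Sigma=\emptyset$.

\begin{observation}\label{obs:union}
\leavevmode
\begin{enumerate}[(1)]
\item If $W_1,W_2$ are witnesses for $f$ with cell sets $\Sigma_1,\Sigma_2$, then $W_1\cup W_2$ is a witness for $f$ with cell set $\Sigma_1\cup\Sigma_2$.
\item Let $f$ be a face of a cell $\sigma$. Suppose that every other face $g$ of $\sigma$ has a witness $W_g$ with a cell set $\Sigma_g\not\ni\sigma$. Then $\bigcup_gW_g$ is a witness for $f$ with cell set $\{\sigma\}\cup\bigcup_g\Sigma_g$.
\end{enumerate}
\end{observation}

\begin{proof}
Each of (W1)--(W3) is preserved by unions, which gives~(1). In~(2), listing $\sigma$ first gives (W1), and \eqref{eq:dd} gives (W3). For (W2), let $h\neq f$ lie in exactly one of the cells. If this cell is $\sigma$, then $\Sigma_h$ is empty, as its first cell would also contain $h$; so $W_h=\{h\}$. Otherwise $h\not\subset\sigma$ and $h$ lies in exactly one cell of some $\Sigma_g$; so $h\in W_g$.
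\end{proof}

By~(2) and induction, if $T$ is a proper tree then $L(T)$ is a witness for its root, with cell set $\Sigma(T)$. The same construction applies to the infection process.

\begin{observation}\label{obs:AL}
If $\bo\in Y_\infty$, then $Y$ contains a witness for $\bo$ of size less than $m$, or a witness for some face whose size is in $[m,M)$.
\end{observation}

\begin{proof}
For $f\in Y$ take $W_f=\{f\}$, with no cells. Infect the other faces of $Y_\infty$ one at a time. When $f$ is infected through a cell $\sigma$, that cell has not been used before, so Observation~\ref{obs:union}(2) yields a witness $W_f=\bigcup_gW_g\subseteq Y$. The sizes satisfy $s_f\leq1+\sum_gs_g$. Hence, if $s_\bo\geq m$, the first face $f$ with $s_f\geq m$ has $s_f\leq(d+1)m<M$.
\end{proof}

Both regimes rest on the following count. Let $\cW_{s,a}$ be the family of witnesses for $\bo$ of size $s$ and excess $a$. Its members are sets of faces, each counted once however many cell sets it admits.

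\begin{theorem}\label{thm:count}
Every witness for $\bo$ has excess $a\geq0$, and those of excess $0$ are the leaf sets of proper trees for $\bo$. For all $s,a\geq0$,
\[
|\cW_{s,a}|\leq(\alpha_dn)^s(s+1)^{\kappa a}\,.
\]
\end{theorem}

Summing a geometric series, we obtain that for $s<M$ and $j\geq0$,
\begin{equation}\label{eq:sum}
\sum_{a\geq j}\;\sum_{W\in\cW_{s,a}}4^ap^{|W|}\leq p\lambda^s\sum_{a\geq j}q^a\leq2p\lambda^sq^j\,.
\end{equation}
The factor $4^a$ is included for use in Section~\ref{sec:super}.

\subsection{Proof of Theorem~\ref{thm:count} via the boundary operator}
Let $W$ be a witness for $\bo$ of size $s$ and excess $a$, and list a cell set $\Sigma$ for it as in (W1). A cell is \emph{fresh} if it has a label that lies neither in $\bo$ nor in an earlier cell, and \emph{stale} otherwise. By (W1), a fresh cell has exactly one new label. So the fresh cells are, in order,
\[
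\sigma_i=u_i\cup\{z_i\}\qquad(i=1,\ldots,s)\,,
\]
where $z_i$ is the new label, and $u_i$ is $\bo$ or a face of an earlier cell. Order the labels by putting those of $\bo$ first, followed by $z_1,\ldots,z_s$. Then
\begin{equation}\label{eq:last}
\text{every face of $\sigma_i$ other than $u_i$ has last label $z_i$.}
\end{equation}

\begin{lemma}\label{lem:rank}
Let $b=\rank W-(ds+1)$. Then $0\leq b\leq a$, and the stale cells together contain at most $(d+2)^2b$ labels. In particular, $|\Sigma|=s$ if $b=0$.
\end{lemma}

\begin{proof}
Clearly $b\leq a$. Start from $\{\bo\}$, which has rank $1$, and add the faces of the cells, one cell at a time. By (W3) the final rank is $ds+1+b$.

A fresh cell $\sigma_i$ raises the rank by at least $d$. Indeed, fix $y\in u_i$ and add the $d$ faces $\sigma_i\setminus\{x\}$, $x\in u_i\setminus\{y\}$, first. Each has a ridge, $\sigma_i\setminus\{x,y\}$, that lies in no face added before it.

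Call a stale cell \emph{costly} if it contains a pair of labels that is contained neither in $\bo$ nor in an earlier cell. As $d\geq2$, this pair extends to a new ridge, so a costly cell raises the rank by at least $1$. Hence $b\geq0$, and there are at most $b$ costly cells. \emph{Mark} their labels, of which there are at most $(d+2)b$.

Now let $\tau$ be any stale cell, and let $z_i$ be its last label. For $y\in\tau\setminus\sigma_i$, consider the first cell that contains $\{y,z_i\}$. Every pair that first appears in a fresh cell $\sigma_j$ has last label $z_j$, and $y\notin\sigma_i$, so this cell is not fresh. It is therefore costly, and both $y$ and $z_i$ are marked. At least one such $y$ exists, since $\tau\neq\sigma_i$. Thus every label of a stale cell is marked or lies in a cell $\sigma_i$ with $z_i$ marked. Each marked label accounts in this way for at most $d+2$ labels, itself included.
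\end{proof}

The theorem is trivial for $s=0$, so assume $s\geq1$, in which case $u_1=\bo$. We arrange the fresh cells in a forest. For $i=1,\ldots,s$, if $u_i$ is a leaf of the forest built so far, split it by $z_i$. Otherwise start a new tree with root $u_i$, and split that root by $z_i$. Let $k$ be the final number of trees and $F$ the final set of leaves. By~\eqref{eq:last} the $(d+1)s$ non-root nodes are distinct faces. Exactly $s-k$ of them are split, so $|F|=ds+k$.

Consider a face $f\in F$, created at step $i$. It is not one of the $u_j$: for $j\leq i$ we have $z_i\notin u_j$, and for $j>i$ it would have been split. By~\eqref{eq:last}, the only fresh cell containing $f$ is then $\sigma_i$. If $f\notin W$, it follows from (W2) that $f$ lies in a stale cell. A label is the last label of at most $d+1$ members of $F$, so Lemma~\ref{lem:rank} gives
\[
|F\setminus W|\leq(d+1)(d+2)^2a\,.
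\]
Since $|W\setminus F|-|F\setminus W|=|W|-|F|=a-(k-1)$, we conclude that
\begin{equation}\label{eq:close}
(k-1)+|W\triangle F|=a+2|F\setminus W|\leq2(d+2)^3a\,.
\end{equation}
If $a=0$, then $k=1$ and $W=F$ is the leaf set of a proper tree for $\bo$. In general, $W$ is determined by the following data.
\begin{enumerate}[(1)]
\item \emph{The shape of the forest.} Traverse the trees in turn, depth first, and record for each non-root node whether it is split. The resulting binary word determines the shape. It has length $(d+1)s$ and at most $s$ ones, so the number of possibilities is at most
\[
\sum_{j\leq s}\binom{(d+1)s}j\leq\sum_j\binom{(d+1)s}jd^{s-j}=d^s\Big(1+\frac1d\Big)^{(d+1)s}=\alpha_d^s\,.
\]
\item \emph{The label of each split.} There are at most $n^s$ possibilities.
\item \emph{The roots of the trees after the first, followed by the faces of $W\triangle F$.} By~\eqref{eq:close}, this list can be padded with blanks to length $2(d+2)^3a$. The $s+d+1$ labels are known from~(2), so each entry has $\binom{s+d+1}{d+1}+1\leq(s+1)^{d+1}$ possible values. This gives at most $(s+1)^{\kappa a}$ possibilities.
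\end{enumerate}
Multiplying the three bounds completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sub}}
Suppose that $\bo\in Y_\infty$ and $\cA_\bo$ fails. By Observation~\ref{obs:AL} and Theorem~\ref{thm:count}, $Y$ contains a witness for $\bo$ of size less than $m$ and positive excess, or a witness for some face with size in $[m,M)$. By~\eqref{eq:sum} and symmetry, this has probability at most
\[
2mpq+2n^{d+1}Mp\lambda^m=o(p)\,,
\]
because $mq=o(1)$ and $\lambda^m\leq\exp(-n^\delta)$. \qed

\section{The supercritical regime}\label{sec:super}

In this section $s=(d+1)m+1$, so that $2s<M$. As in~\cite{LP}, a proper tree of size $s$ is \emph{balanced} if each of its $d+1$ \emph{branches}, the subtrees at the children of the root, has size $m$.

\begin{theorem}\label{thm:super}
If $p=(1+n^{-\delta})(\alpha_dn)^{-1/d}$, then with probability at least $1-\exp(-n^{1/(2d)})$ there is a balanced tree $T$ for $\bo$ with $L(T)\subseteq Y$.
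\end{theorem}

Theorem~\ref{thm:main}(ii) follows by a union bound over the faces and monotonicity in $p$.

\subsection{Pairs of proper trees}
We will group pairs of trees according to the union of their leaf sets, which is a witness by Observation~\ref{obs:union}(1).

\begin{lemma}\label{lem:pairs}
Let $W$ be a witness for $\bo$ of size $t$ and excess $a$.
\begin{enumerate}[(1)]
\item At most $2^{|W|-\rank W}\leq2^a$ proper trees $T$ for $\bo$ satisfy $L(T)\subseteq W$.
\item If $a\leq1$ and $W=L(T_1)\cup L(T_2)$, where $T_1,T_2$ are balanced trees for $\bo$ with a common leaf, then $t\leq2s-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The linear equation $\sum_{g\in L}\partial g=\partial\bo$ has at most $2^{|W|-\rank W}$ solutions $L\subseteq W$, and $\rank W\geq dt+1$ by Lemma~\ref{lem:rank}. In view of~\eqref{eq:fill}, it remains to check that $L(T)$ determines $T$. If $L(T)=L(T')$, then this set is a witness of excess $0$ with cell set $\Sigma(T)\cup\Sigma(T')$, so the last assertion of Lemma~\ref{lem:rank} forces $\Sigma(T)=\Sigma(T')$. The cells determine the tree from the root down, because by~\eqref{eq:last} a node can lie only in the cell that creates it and the cell that splits it.

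(2) We may assume $T_1\neq T_2$, since otherwise $t=s$. Let $Q$ be the set of labels outside $\bo$ that occur in both trees, and put $r=|Q|=2s-t$. The common leaf shows that $r\geq1$. By part~(1), $\rank W\leq|W|-1\leq dt+1$. Lemma~\ref{lem:rank} then gives $|\Sigma(T_1)\cup\Sigma(T_2)|=t$, so the trees have $r$ common cells. These lie inside $\bo\cup Q$, and hence are exactly the cells of the $r$ splits of $T_1$ with labels in $Q$. The cell of a non-root split contains the label of the split above it. These $r$ splits therefore form a subtree $T_0$ of $T_1$ rooted at $\bo$.

A common leaf of $T_1$ and $T_2$ contains the label of the split that creates it in $T_1$, so it is one of the $dr+1$ leaves of $T_0$. The number of common leaves is
\[
2(ds+1)-|W|=dr+1-a\geq dr\,.
\]
Thus at most one leaf of $T_0$ is split further in $T_1$. As $r\geq1$, the tree $T_0$ contains all but at most one of the branches of $T_1$, and so $r\geq m$.
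\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}
We apply~\eqref{eq:janson} to the leaf sets of the balanced trees for $\bo$. By~\eqref{eq:FC} and $s^2=o(n)$,
\[
\mu=\sC_d(m)^{d+1}(n-d-1)_s\,p^{ds+1}=\Theta\big(m^{-3(d+1)/2}p\lambda^s\big)\,.
\]
A pair of trees with a common leaf contributes $p^{|W|}$ to $\Delta$, where the union $W$ of their leaf sets is a witness of some size $t\leq2s$ and excess $a$. By Lemma~\ref{lem:pairs}, each $W$ arises from at most $4^a$ pairs, and $a\geq2$ or $t\leq2s-m$. Since $\lambda\geq1$, the bound~\eqref{eq:sum} with $j=2$ and with $j=0$ gives
\[
\Delta\leq\sum_{t\leq2s}2p\lambda^tq^2+\sum_{t\leq2s-m}2p\lambda^t\leq2Mp\lambda^{2s}\big(q^2+\lambda^{-m}\big)\,.
\]
Here $q^2=O(m^{-10\kappa})$, $\lambda^{-m}\leq\exp(-n^\delta)$ and $p=\Theta(m^{-6\kappa})$. Therefore
\[
\mu^2/\Delta=\Omega\big(m^{4\kappa-3d-4}\big)\gg m^{3\kappa}\geq n^{1/(2d)}\,,
\]
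and~\eqref{eq:janson} finishes the proof. \qed

\section{The density in the subcritical regime}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $p=\gamma n^{-1/d}$ and $N=\binom n{d+1}$, and let $Z$ count the faces $f$ for which $\cA_f$ holds. Then $Z\leq|Y_\infty|$, and $\E[|Y_\infty|-Z]=o(Np)$ by Theorem~\ref{thm:sub}. With $w$ as in~\eqref{eq:w}, dominated convergence gives
\[
n^{1/d}w\to\sum_{s\geq0}\sC_d(s)\gamma^{ds+1}=\hat\gamma\,.
\]
For the equality, note that the contribution $x_h$ of the trees of height at most $h$ satisfies $x_0=\gamma$ and $x_{h+1}=\gamma+x_h^{d+1}$, and so increases to the least positive fixed point. By the inequalities of Markov and Chebyshev, it now suffices to show that $\E Z=(1+o(1))Nw$ and $\E Z^2\leq(1+o(1))(Nw)^2$.

By Lemma~\ref{lem:pairs}(1), the union of the leaf sets of two distinct proper trees for $\bo$ has excess $a\geq1$ and arises from at most $4^a$ pairs. Bonferroni's inequality and~\eqref{eq:sum} thus give $w-2Mpq\leq\P(\cA_\bo)\leq w$. As $w\geq p$ and $Mq=o(1)$, the first estimate follows.

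For the second, pairs of trees with disjoint leaf sets contribute at most $(Nw)^2$ to $\E Z^2=\sum_{f,g}\P(\cA_f\cap\cA_g)$. Suppose instead that $T$ and $T'$ are proper trees for $f$ and $g$, of sizes less than $m$, with a common leaf. Then
\[
W=L(T)\cup L(T')\cup\{g\}
\]
is a witness for $f$ of size less than $M$, with cell set $\Sigma(T)\cup\Sigma(T')$. Indeed, (W2) and (W3) are inherited from the two trees. For (W1), list the cells of $T$, and then any further cells of $T'$, moving outwards from the common leaf. Given $W$, there are at most $|W|\leq M^{d+1}$ choices of $g$, and $Y$ must contain $W\setminus\{g\}$. So by~\eqref{eq:sum},
\[
\E Z^2\leq(Nw)^2+NM^{d+1}\sum_{t<M}\sum_{a\geq0}\sum_{W\in\cW_{t,a}}p^{|W|-1}\leq(Nw)^2+2NM^{d+2}\,.
\]
The last term is negligible, since $M^{d+2}=o(n)$ and $Nw^2\geq Np^2=\Omega(n^2)$.
\end{proof}

\end{document}
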